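# A short proof that the Ray–Singer metric equals the Poincaré–Reidemeister metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farber proved that the Ray–Singer and Poincaré–Reidemeister metrics agree for every flat bundle over a closed oriented odd-dimensional manifold. His proof rests on the Bismut–Zhang theorem or on Müller's theorem. We give a short proof that assumes no comparison or gluing theorem for analytic torsion. The main step shows that the ratio of analytic to combinatorial torsion is unchanged when two manifolds are cut along the same hypersurface and reglued crosswise. The two gluings are joined by a rotation, and the derivative of the ratio vanishes because the generator of the rotation has trace zero.

## 1. Introduction

### The theorem

Throughout, $n$ is odd and the ground field $\mathbb K$ is $\mathbb R$ or $\mathbb C$. On a graded space, $N$ is the degree operator, $\operatorname{Str}=\operatorname{Tr}((-1)^N\,\cdot\,)$, and $[\ ,\ ]$ is the graded commutator.

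For a finite-dimensional cochain complex $V$, put $\det V=\bigotimes_q(\det V^q)^{(-1)^q}$. Inner products on the $V^q$ give a norm $\|\cdot\|_V$ on $\det H(V)\cong\det V$. If $\Delta$ is the Laplacian and $|\cdot|$ is the norm given by harmonic representatives, then [BGS, Prop. 1.5]
$$\log\|x\|_V=\log|x|+\tfrac12\sum_q(-1)^q\,q\,\log{\det}'\Delta_q. \tag{1}$$

Let $F$ be a flat bundle over a closed $n$-manifold $M$, and choose metrics on $M$ and $F$. The *Ray–Singer metric* $\|\cdot\|^{RS}$ on $\det H(M,F)$ is defined by (1) for the de Rham complex $\Omega(M,F)$, using zeta-regularized determinants.

A *unimodular bundle* is a flat bundle $F$ with a chosen parallel norm on $\det F$. The cochain complex of a smooth triangulation is $C=\bigoplus_\sigma F_\sigma$, where $F_\sigma$ is the space of parallel sections over the cell $\sigma$. Give each $F_\sigma$ an inner product inducing the chosen norm. Integration $I:\Omega(M,F)\to C$ identifies the cohomologies, and $\|\cdot\|_C$ becomes the *Reidemeister metric* $\|\cdot\|^{R}$ on $\det H(M,F)$.

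For any flat bundle $E$, the bundle $E\oplus E^*$ is canonically unimodular. Its Reidemeister metric on $\det H(M,E)\otimes\det H(M,E^*)$ is, cell by cell, Farber's canonical metric. If $M$ is oriented, the Poincaré duality isomorphisms $H^q(M,E)\cong H^{n-q}(M,E^*)^*$ induce $\mathcal D_E:\det H(M,E)\to\det H(M,E^*)$. The *Poincaré–Reidemeister metric* [F, 4.7] is defined by
$$\big(\|x\|^{PR}\big)^2=\|x\otimes\mathcal D_Ex\|^{R}.$$

**Theorem A** ([F, Theorem 6.2]). *Let $E$ be any flat vector bundle over a closed oriented smooth manifold $M$ of odd dimension. For all metrics on $M$ and $E$, we have $\|\cdot\|^{RS}=\|\cdot\|^{PR}$.*

Almost all of the difficulty lies in the following statement, which we prove in full.

**Theorem B** (Cheeger, Müller). *For a unimodular bundle over a closed manifold of odd dimension, $\|\cdot\|^{RS}=\|\cdot\|^{R}$.*

### Previous proofs

Farber deduces Theorem A from the Bismut–Zhang theorem [BZ], and notes that Theorem B suffices [F, 6.3]. Theorem B is due to Cheeger [C] and Müller [Mü1] for unitary bundles, and to Müller [Mü2] in general. Those proofs analyse degenerating surgeries or combinatorial approximations of the spectrum. The proofs in [BZ] and [BFK1] use the Witten deformation. Vishik [V] approached the comparison through a gluing formula for boundary value problems, and Lesch [L] shortened the proof of that formula.

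The simplest complete route to Theorem A that I know combines Farber's remark with Braverman's proof of Theorem B [Br]. Besides the invariance of the two torsions, that proof takes the following as inputs:

- the Thom–Smale complex and its comparison with a triangulation;
- the Bismut–Zhang asymptotics for the small eigenvalues of the Witten Laplacian;
- the asymptotic expansion of determinants of operators elliptic with parameter;
- a uniform trace estimate for the large eigenvalues;
- the product formula for analytic torsion.

### What is new

The theorems are known; the contribution is the proof. It uses none of the five inputs above. It also needs no boundary value problem, no degenerating family of operators, and no computation of the torsion of any manifold.

The new step is the direct proof of the exchange identity (Proposition 3). Lemma 1 computes the variation of $\log(\|\cdot\|^{RS}/\|\cdot\|^R)$ from *any* null-homotopy of the variation of the differential on the cone of $I$. For a rotation of two collars, there is a null-homotopy supported in the collars, and its trace vanishes.

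Several ideas are borrowed:

- Surgery starting from $M\sqcup M$ comes from Cheeger and Müller.
- Deforming a gluing, and gauging the deformation to a fixed domain, comes from Vishik and Lesch.
- Rotating two collars into each other is a device from index theory; see Bunke [Bu].
- The cone of $I$ is used to define relative torsion in [BFK2].
- Identity (4) is a version of the calculation of Ray and Singer [RS].
- The reduction in §5 is Farber's.

### Standard facts used

We use Hodge theory, elliptic estimates, de Rham's theorem, and the following classical facts.

**(H)** The heat kernel of a Laplace-type operator on a closed $n$-manifold is $O(t^\infty)$, with all derivatives, away from the diagonal as $t\to0$. On the diagonal it has an expansion in the powers $t^{l-n/2}$, $l=0,1,\dots$. For smooth families the expansion is locally uniform and can be differentiated in the parameter [BGV, Ch. 2].

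**(T)** Smooth triangulations exist and extend from the boundary [Mun, Thm. 10.6]. The Reidemeister metric is invariant under subdivision of cells and independent of the smooth triangulation ([Mi1, §§7–9], [Mü2, §1]). The torsion of finite-dimensional complexes is multiplicative in short exact sequences [Mi1, §3].

**(M)** Passing a nondegenerate critical point changes a level set by a surgery [Mi2, §3].

## 2. A variation formula

### The cone

Let $\Omega$ be a space of smooth forms with the $C^\infty$ topology and a differential $d$. Let $I$ be a continuous quasi-isomorphism from $\Omega$ to a finite-dimensional complex $(C,\partial)$. Its cone is the acyclic complex
$$K^q=\Omega^q\oplus C^{q-1},\qquad D(\omega,c)=(d\omega,\ I\omega-\partial c).$$
Operators on $\Omega$ are extended by zero on $C$.

Suppose that $[d,h]=1-P$, where $h$ is continuous of degree $-1$ and $P$ is a projection of finite rank. Then $K'=P\Omega\oplus C$ is a finite-dimensional acyclic subcomplex. Choose a contraction $\kappa'$ of $K'$. The chain map $1-[D,h]$ sends $(\omega,c)$ to $(P\omega,c-Ih\omega)\in K'$. Hence
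$$\kappa=h+\kappa'\,(1-[D,h]) \tag{2}$$
is continuous and satisfies $[D,\kappa]=1$.

### Families

Let $\Omega=\Omega(X,F)$, with $X$ a closed $n$-manifold. Fix an $L^2$ inner product on $\Omega$ and an inner product on $C$. Consider a family $(d_s,\partial_s,I_s)$ of differentials and quasi-isomorphisms, and put $\Delta_s=[d_s,d_s^*]$. A dot denotes the derivative in $s$, and we often omit the subscript. Call the family *admissible* if:

1. $d_s=d_s'+w_s$, where $d_s'$ is a smooth family of first-order differential operators with $d_s'+d_s'^*$ elliptic, and $w_s,w_s^*$ are smooth families of bounded operators on every Sobolev space.
2. $\partial_s$ is smooth in $s$, and so is $I_s$ as a bounded operator on continuous forms.
3. $\operatorname{Str}(Ne^{-t\Delta_s})\sim\sum_{l\ge0}a_l(s)t^{l-n/2}$ as $t\to0$, and this expansion and its $s$-derivative hold locally uniformly in $s$.

The operator $w_s$ need not be local. Since it has order zero, it does not affect the elliptic estimates: the domain of $\Delta_s^k$ is the Sobolev space of order $2k$, with norms equivalent locally uniformly in $s$. The usual consequences therefore hold with the usual proofs:

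- The spectrum is discrete, the eigenforms are smooth, and the Hodge decomposition holds.
- The spectral projection below a point outside the spectrum is smooth in $s$.
- The operator $e^{-t\Delta_s}$ is smoothing for $t>0$, and its $s$-derivative is given by Duhamel's formula.
- On each Sobolev space, $e^{-t\Delta_s}$ is bounded uniformly in $t$ and locally uniformly in $s$, and tends strongly to $1$ as $t\to0$.

By condition 3, the Ray–Singer metric of $(\Omega,d_s)$ is defined. For any nonzero $x\in\det H(\Omega,d_s)$, put
$$\delta(s)=\log\|x\|_s^{RS}-\log\|I_sx\|_{(C,\partial_s)}.$$

Let $Q_t=e^{-t\Delta}\oplus1$ on $K$. If $T$ is continuous on $K$, then $TQ_t$ is smoothing and so has a trace. If $T$ also has finite rank, then $\operatorname{Str}(TQ_t)\to\operatorname{Str}T$, because $Q_tv\to v$ in $C^\infty$ for every $v\in K$.

We write $\operatorname{LIM}u=c$ if, as $t\to0$, the function $u(t)$ equals $c+o(1)$ plus a finite linear combination of negative powers of $t$.

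**Lemma 1.** *For an admissible family, $\delta$ is differentiable. If, at a given $s$, we have $\dot D=[D,A]$ for a continuous operator $A$ of degree $0$ on $K$, then*
$$\dot\delta=-\operatorname{LIM}\ \operatorname{Re}\operatorname{Str}(AQ_t).$$

The Betti numbers are allowed to jump with $s$.

*Proof.* **Step 1: the choice of $A$ does not matter.** The difference $T$ of two choices commutes with $D$, so $T=[D,S]$ with $S=\kappa T$. Write $D=D^\circ+I$, where $D^\circ=d\oplus(-\partial)$ commutes with $Q_t$. Then
$$\operatorname{Str}(TQ_t)=\operatorname{Str}[D^\circ,SQ_t]+\operatorname{Str}([I,S]Q_t).$$
The first term is zero. Since $I$ has finite rank, the second tends to $\operatorname{Str}[I,S]=0$. It therefore suffices to prove the formula for one $A$.

**Step 2: differentiating $\delta$.** Choose $\lambda>0$ outside the spectrum of $\Delta$ at the given parameter, and work near that parameter. Let $P$ be the spectral projection for $[0,\lambda)$. Put $V=P\Omega$ and $h=d^*\Delta^{-1}(1-P)$.

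Choose an orthonormal basis $e_i(s)$ of $V$, homogeneous in degree and smooth in $s$, and a fixed orthonormal basis of each $C^q$. In these bases, the restriction of $D$ to $K'=V\oplus C$ is a smooth matrix $m(s)$. Put $\Box=[m,m^*]$, and take $\kappa'=m^*\Box^{-1}$ in (2).

Multiplicativity for $0\to C[-1]\to K'\to V\to0$ gives $\|x\|_V/\|Ix\|_C=\|1\|_{K'}$. Applying (1) to $V$ and to $K'$, we obtain
$$\delta=\tfrac12\operatorname{Str}(N\log\Box)-\tfrac12\zeta'(0), \tag{3}$$
where
$$\zeta(z)=\frac1{\Gamma(z)}\int_0^\infty t^{z-1}\Theta(t)\,dt,\qquad \Theta(t)=\operatorname{Str}\big(Ne^{-t\Delta}(1-P)\big).$$

Now $\dot\Delta$ is the sum of $[\dot d,d^*]$ and its adjoint, and $[N,d^*]=-d^*$. For a real rapidly decreasing function $f$, cyclicity of the supertrace therefore gives
$$\operatorname{Str}\big(N\dot\Delta f(\Delta)\big)=-2\operatorname{Re}\operatorname{Str}\big(d^*\dot d\,f(\Delta)\big). \tag{4}$$
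The same identity for $m$ shows that the first term of (3) has derivative $-\operatorname{Re}\operatorname{Str}(\kappa'\dot m)$.

For the second term, put $u(t)=\operatorname{Re}\operatorname{Str}(h\dot d\,e^{-t\Delta})$. The operator $\dot P$ is off-diagonal with respect to $P$, so it does not contribute to $\dot\Theta$. Duhamel's formula and (4) give
$$\dot\Theta=-t\operatorname{Str}\big(N\dot\Delta e^{-t\Delta}(1-P)\big)=-2t\,\partial_tu.$$
By condition 3, $\dot\Theta=\sum_{l<n/2}\dot a_l\,t^{l-n/2}+O(t^{1/2})$. Hence $u$ is a finite combination of negative powers of $t$, plus $\operatorname{LIM}u+O(t^{1/2})$. As $t\to\infty$, the functions $\Theta$, $\dot\Theta$ and $u$ decay exponentially, locally uniformly in $s$. So we may differentiate $\zeta$ in $s$, integrate by parts for large $\operatorname{Re}z$, and continue to $z=0$:
$$\dot\zeta(z)=\frac{2z}{\Gamma(z)}\int_0^\infty t^{z-1}u(t)\,dt=2z\operatorname{LIM}u+O(z^2).$$
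Thus
$$\dot\delta=-\operatorname{Re}\operatorname{Str}(\kappa'\dot m)-\operatorname{LIM}u. \tag{5}$$

**Step 3: a convenient $A$.** Define a finite-rank operator $L$ by $Le_i=\dot e_i$ and $L=0$ on $V^\perp\oplus C$. Since $\|e_i\|=1$, we have $\operatorname{Re}\operatorname{Str}L=0$. Put
$$B=\dot D+[D,L],\qquad A=\kappa B-L.$$
From $D^2=0$ we get $[D,B]=0$, and hence $[D,A]=B-[D,L]=\dot D$.

Differentiating the equations that define $m$ shows that $B$ preserves $K'$ and has matrix $\dot m$ there. On $V^\perp$ we have $B=\dot D$. So $B$ and $\kappa$ are both block triangular for $K=K'\oplus V^\perp$. Their diagonal blocks are $\big(\dot m,\ (1-P)\dot d(1-P)\big)$ and $(\kappa',h)$ respectively, while $Q_t$ is block diagonal. Therefore
$$\operatorname{Re}\operatorname{Str}(AQ_t)=\operatorname{Re}\operatorname{Str}(\kappa'\dot m)+u(t)+o(1).$$
Together with (5), this proves the lemma. ∎

As a first application we recover the invariance of the Ray–Singer metric.

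**Corollary 2.** *The Ray–Singer metric does not depend on the metrics on $X$ and $F$.*

*Proof.* Along a smooth path of metrics, write the $L^2$ products as $\langle G_s\,\cdot\,,G_s\,\cdot\,\rangle_0$, where the $G_s$ are degree-preserving bundle automorphisms. The family $(G_sdG_s^{-1},\partial,IG_s^{-1})$ is admissible by (H). It satisfies $\dot D=[D,A]$ for the bundle map $A=-\dot GG^{-1}$. By (H), $\operatorname{Str}(AQ_t)$ has an expansion in the powers $t^{l-n/2}$. Since $n$ is odd, there is no constant term, so $\dot\delta=0$. ∎

For a unimodular bundle $F$ over a closed $n$-manifold $X$, define
$$\delta(X,F)=\log\big(\|\cdot\|^{RS}/\|\cdot\|^R\big).$$
By Corollary 2 and (T), this number depends only on the isomorphism class of $(X,F)$. It is additive under disjoint union. We omit $F$ when it is understood.

## 3. The exchange identity

Let $Y$ be a closed $(n-1)$-manifold with a unimodular bundle. A *filling* of $Y$ is a compact $n$-manifold with boundary $Y$, together with a unimodular bundle extending the given one. For fillings $Z$ and $W$, let $Z\cup W$ be the closed manifold obtained by attaching them to the ends $0\times Y$ and $1\times Y$ of the cylinder $U=[0,1]\times Y$.

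**Proposition 3.** *For any four fillings of $Y$,*
$$\delta(Z_1\cup W_1)+\delta(Z_2\cup W_2)=\delta(Z_1\cup W_2)+\delta(Z_2\cup W_1).$$

*Proof.* Let $X=(Z_1\cup W_1)\sqcup(Z_2\cup W_2)$. Choose metrics on $X$ and its bundle that are the same product metrics near both copies of $U$. Triangulate $Y$, extend the triangulation over the four fillings, and divide $U$ into the prisms $\hat\sigma=[0,1]\times\sigma$. By (T), these cells compute the Reidemeister metric.

**Step 1: rotating one gluing into the other.** We regard a form or cochain on the two cylinders as a $\mathbb K^2$-valued form or cochain on $U$. Let
$$J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
Let $\theta$ be a smooth real function of the coordinate in $[0,1]$, equal to $0$ near $0$ and to $1$ near $1$. Define
$$
\begin{aligned}
d_s&=d+s\,d\theta\wedge J,\\
(I_s\omega)(\hat\sigma)&=\int_{\hat\sigma}e^{s\theta J}\omega,\\
(\partial_sc)(\hat\sigma)&=e^{sJ}c(1\times\sigma)-c(0\times\sigma)-c([0,1]\times\partial\sigma).
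\end{aligned}
$$
Over the four fillings, leave $d$, $I$ and $\partial$ unchanged.

Let $(K_U,D_U)$ be the cone of the ordinary integration map on $U$. Let $\theta$ act on $K_U$ as follows: by multiplication on forms, by $1$ on the cells of $1\times Y$, and by $0$ on all other cells. Put $g_s=\exp(s\,\theta\otimes J)$, and define
$$r=g_s\circ(\text{restriction to the cylinders}),\qquad j=(\text{extension by zero})\circ g_s^{-1}.$$
Here $r$ maps $K$ onto $K_U\otimes\mathbb K^2$. The map $j$ is defined on pairs whose form vanishes near $\partial U$ and whose cochain vanishes on $\partial U$. The definitions give
$$rD_s=(D_U\otimes1)r,\qquad D_sj=j(D_U\otimes1),\qquad rj=1. \tag{6}$$

It follows that $D_s^2=0$ over the cylinders. This also holds over the fillings, so $d_s$ and $\partial_s$ are differentials and $I_s$ is a chain map.

The complex $\ker r$ does not depend on $s$. It is acyclic, since $(K,D_0)$ and $K_U$ are acyclic by de Rham's theorem. Hence $(K,D_s)$ is acyclic for every $s$; that is, $I_s$ is a quasi-isomorphism. Conditions 1 and 2 of admissibility are clear, and we check condition 3 in Step 3.

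At $s=\pi/2$, the matrix $e^{sJ}=J$ interchanges the two cylinders, up to one sign. Multiply forms on the cylinders by $e^{\pi\theta J/2}$, and multiply forms and cochains on $W_2$ by $-1$. This identifies $(d_{\pi/2},\partial_{\pi/2},I_{\pi/2})$ isometrically with the ordinary data of $(Z_1\cup W_2)\sqcup(Z_2\cup W_1)$. So we must prove that $\delta(0)=\delta(\pi/2)$.

**Step 2: a trace that vanishes.** *Let $a$ be a continuous operator of degree $0$ on $\Omega(U)$ whose values are supported in $\operatorname{supp}d\theta$. Then, locally uniformly in $s$,*
$$\operatorname{Str}\big(j(a\otimes J)r\,e^{-t\Delta_s}\big)=O(t^\infty). \tag{7}$$

To prove this, let $\bar\Delta$ be the ordinary Laplacian of $Z_1\cup W_1$. Since $g_s$ is unitary on forms, $\Delta_sj=j(\bar\Delta\otimes1)$. Choose cutoff functions $\phi,\psi$ supported in the interior of $U$, with $\phi=1$ on $\operatorname{supp}d\theta$ and $\psi=1$ near $\operatorname{supp}\phi$. Put
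$$p_t=\psi e^{-t\bar\Delta}\phi,\qquad \varepsilon_t=(\partial_t+\bar\Delta)p_t=[\bar\Delta,\psi]e^{-t\bar\Delta}\phi.$$
The supports of $d\psi$ and $\phi$ are disjoint. By (H), the kernel of $\varepsilon_t$ is therefore $O(t^\infty)$ in $C^\infty$. Duhamel's formula reads
$$e^{-t\Delta_s}j\phi-j(p_t\otimes1)=-\int_0^te^{-(t-v)\Delta_s}\,j(\varepsilon_v\otimes1)\,dv.$$
The heat operators are uniformly bounded on each Sobolev space, so the kernel of the right side is also $O(t^\infty)$ in $C^\infty$. This remains true after applying the continuous operator $(a\otimes J)r$. Since $a=\phi a$, the left side of (7) equals
$$\operatorname{Str}\big((a\otimes J)r\,e^{-t\Delta_s}j\phi\big)=\operatorname{Str}(ap_t)\cdot\operatorname{tr}J+O(t^\infty).$$
As $\operatorname{tr}J=0$, this proves (7).

**Step 3: $\dot\delta=0$.** Over the cylinders, $\Delta_s$ and $D_s$ are conjugates of fixed operators by $g_s$. Elsewhere they are constant. Hence
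$$\dot\Delta=j\big([\bar\Delta,\theta]\otimes J\big)r,\qquad \dot D=j(b\otimes J)r,\quad\text{where } b=[D_U,\theta].$$
The form part of $b(\omega,c)$ is $d\theta\wedge\omega$, and its cochain part vanishes on $\partial U$.

Taking $a=N[\bar\Delta,\theta]$ in (7) gives
$$\frac{d}{ds}\operatorname{Str}(Ne^{-t\Delta_s})=-t\operatorname{Str}(N\dot\Delta e^{-t\Delta_s})=O(t^\infty).$$
So condition 3 holds, with the coefficients that (H) provides at $s=0$. The family is admissible.

Next we contract $K_U$. Let $\pi:U\to Y$ be the projection, and let $i:Y\to U$ be the inclusion at $0$. Integration along the interval gives a continuous $h_0$ with $[d,h_0]=1-\pi^*i^*$. Hodge theory on the closed manifold $Y$ gives $[d,h_Y]=1-P_Y$, where $P_Y$ is the harmonic projection. Thus
$$[d,\ h_0+\pi^*h_Yi^*]=1-\pi^*P_Yi^*,$$
and (2) provides a continuous contraction $\kappa_U$ of $K_U$.

Put
$$A=-j(b\kappa_U\otimes J)r.$$
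Since $[D_U,b]=0$, we have $[D_U,-b\kappa_U]=b$. By (6), it follows that $[D,A]=\dot D$.

Only the blocks $\Omega\to\Omega$ and $C\to C$ of $A$ contribute to $\operatorname{Str}(AQ_t)$. The first contributes $O(t^\infty)$, by (7). Since $rj=1$, the second contributes the supertrace of a finite matrix tensored with $J$, which is zero. Lemma 1 now gives $\dot\delta=0$ for every $s$. ∎

## 4. Proof of Theorem B

We may assume that $M$ is connected. Let $F$ be a unimodular bundle over $M$. For $0\le k\le n$, consider the two fillings
$$A_k=S^{k-1}\times D^{n-k+1},\qquad B_k=D^k\times S^{n-k}$$
of $S^{k-1}\times S^{n-k}$, where $S^{-1}=\emptyset$. Give them the trivial unimodular bundle of the same rank as $F$. By Proposition 3, the number
$$c_k=\delta(Z\cup B_k)-\delta(Z\cup A_k)$$
is the same for every filling $Z$, whatever the bundle over its interior.

We have $A_k\cup B_k\cong S^n$. Taking $Z=B_k$, and then $Z=A_k$, gives
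$$c_k=\delta(S^k\times S^{n-k})-\delta(S^n),\qquad c_k=\delta(S^n)-\delta(S^{k-1}\times S^{n-k+1}).$$
Therefore $c_k=-c_{k-1}$ for $1\le k\le n$, and so $c_k=(-1)^kc_0$.

Choose a Morse function $f$ on $M$ with distinct critical values. The function $f(x)+y^2$ on $M\times\mathbb R$ is proper and Morse. Its critical points are the points $(p,0)$ with $p$ critical for $f$, and the indices agree. Pull $F$ back to its level sets. The levels below $\min f$ are empty, and those above $\max f$ consist of two copies of $(M,F)$.

By (M), passing a critical point of index $k$ changes the level set from $Z\cup A_k$ to $Z\cup B_k$ for some $Z$. Both $A_k$ and $B_k$ lie in a ball around the critical point, over which the unimodular bundle is trivial. A gradient-like flow identifies the two copies of $Z$, and parallel transport along the flow identifies their unimodular bundles. So $\delta$ changes by exactly $c_k$. Summing over the critical points gives
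$$2\,\delta(M,F)=\sum_p(-1)^{\operatorname{ind}p}\,c_0=\chi(M)\,c_0=0,$$
because a closed manifold of odd dimension has Euler characteristic zero. ∎

## 5. Proof of Theorem A

Give $E^*$ the dual metric. Define the conjugate-linear isometry
$$\#:\Omega^q(M,E)\to\Omega^{n-q}(M,E^*),\qquad \int_M\alpha\wedge\#\beta=\langle\alpha,\beta\rangle.$$
Stokes' theorem gives $\#d^*=\pm d\#$. Together with its adjoint, this identity shows that $\#$ intertwines the Laplacians.

Thus $\#$ takes an orthonormal basis of harmonic $E$-valued $q$-forms to an orthonormal basis of harmonic $E^*$-valued $(n-q)$-forms. The two bases are dual under the Poincaré pairing. Hence $\mathcal D_E$ preserves the harmonic norm $|\cdot|$.

Put $\ell_q=\log\det'\Delta_q$ for $E$. The nonzero spectra in even and odd degrees agree, so $\sum_q(-1)^q\ell_q=0$. Since $n$ is odd, the sum in (1) for $E^*$ is
$$\sum_q(-1)^{n-q}(n-q)\,\ell_q=\sum_q(-1)^q\,q\,\ell_q,$$
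which is the sum for $E$. Therefore $\|\mathcal D_Ex\|^{RS}=\|x\|^{RS}$.

The Ray–Singer metric of an orthogonal direct sum is the product of the metrics of the summands. Theorem B for $E\oplus E^*$ now gives
$$\big(\|x\|^{PR}\big)^2=\|x\otimes\mathcal D_Ex\|^R=\|x\|^{RS}\,\|\mathcal D_Ex\|^{RS}=\big(\|x\|^{RS}\big)^2.\qquad∎$$
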